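# Procountable abelian groups of exponent four have universal isomorphism relation, and a dichotomy for all varieties of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$, every analytic equivalence relation is Borel reducible to topological isomorphism of abelian procountable groups of exponent $p^2$. The same holds for torsion-free abelian procountable groups. This answers the question of Gao, Nies and Paolini on the abelian case. We also determine the complexity of isomorphism in every variety of groups. An abelian variety of squarefree exponent contains only countably many non-archimedean Polish groups up to isomorphism. In every other variety, isomorphism of procountable groups is universal analytic.

## 1. Introduction

The non-archimedean Polish groups are, up to topological isomorphism, the closed subgroups of $S_\infty$. These form a standard Borel space on which topological isomorphism $\cong$ is analytic [KNT]. A group is *procountable* if it is the inverse limit of a sequence of countable discrete groups with surjective bonding maps. Every abelian non-archimedean Polish group is procountable.

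We say that $\cong$ is *universal on a class* $\mathcal C$ if every analytic equivalence relation has a Borel reduction to $\cong$ with values in $\mathcal C$. This is the highest possible complexity.

### Previous results

- Ferenczi, Louveau and Rosendal [FLR] proved that isomorphism of abelian Polish groups is universal analytic. Their groups are Banach spaces, so they are not non-archimedean.
- Kechris, Nies and Tent [KNT] asked for the complexity of $\cong$ on non-archimedean Polish groups.
- Gao, Nies and Paolini [GNP] reduced $\ell_\infty$ to $\cong$ on procountable groups, even of nilpotency class two and odd prime exponent. They asked whether $\cong$ is universal on procountable groups (Question 1.5). They also asked whether abelian procountable groups are classifiable by countable structures (Question 1.7).
- Dai, Deng, Shi, Wu and Yang [DDSWY] proved universality on procountable groups, even with one fixed countable group as every term of the inverse sequence. Their groups come from an almost full functor from graphs to groups and are nonabelian.
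- Gao, He, Nies and Paolini [GHNP, Theorems 1.5 and 1.7] also proved universality on procountable groups, in a revised version of [GNP]. I know this version only through its description in [GP].

For abelian procountable groups, the best earlier lower bound known to me is graph isomorphism, which follows from the theorem of Paolini and Shelah [PS].

### New results

**Theorem A.** *For every prime $p$, the relation $\cong$ is universal on the abelian procountable groups $G$ with $p^2G=0$. It suffices to use inverse sequences in which every term is isomorphic to $\bigoplus_{\mathbb N}(\mathbb Z/p\oplus\mathbb Z/p^2)$.*

In particular, abelian procountable groups are not classifiable by countable structures, even in exponent $4$. The exponent is optimal, as the following dichotomy shows.

**Theorem B.** *Let $\mathfrak V$ be a variety of groups.*

1. *If $\mathfrak V$ is abelian of finite squarefree exponent, then it contains only countably many non-archimedean Polish groups up to topological isomorphism.*
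2. *Otherwise, $\cong$ is universal on the procountable groups in $\mathfrak V$.*

The universality theorem of [DDSWY] and [GHNP] is the case of the variety of all groups. Since [GNP] transfers results about ultrametric spaces to groups of class two and odd prime exponent, that case may also be covered by [GHNP], and I claim no novelty for it. Part 1 is elementary.

**Theorem C.** *The relation $\cong$ is universal on the torsion-free abelian procountable groups.*

Theorem A is deduced from a result about vector spaces.

**Theorem D.** *Let $\mathbb F$ be a finite or countable field. Every analytic equivalence relation is Borel reducible to pro-isomorphism of inverse sequences of countable $\mathbb F$-vector spaces.*

### Method and sources

We express an analytic equivalence relation by inequalities
$$|h_k(x)-h_k(y)|\le\sum_\ell\mu^k_\ell c_\ell\qquad(k\in\mathbb N),$$
with a single witness $c\in\mathbb N^{\mathbb N}$ for all $k$. Each inequality is realized by a finite barcode shaped like a transport network, whose capacity is governed by the modulus of a pro-isomorphism. Different networks are placed in different Ulm factors, where they cannot interact.

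Lemma 2.1 is a form of the Louveau–Rosendal normal form [LR]. Its combination with the Schröder–Bernstein argument in Lemma 6.1 follows [FLR]. Lemma 3.1 is a coarse version of the algebraic stability theorem for persistence modules; see [BL]. The towers in Section 4 imitate the classical simply presented $p$-groups built from decreasing sequences of ordinals. Lemma 5.1 is a variant of Schanuel's lemma. Recovering a Stone space from a Boolean power, as in Section 7, is a classical idea; see [A]. We prove the versions of these tools that we need.

## 2. Preliminaries

Throughout, $\mathbb N=\{0,1,\dots\}$, countable includes finite, and vectors are compared coordinatewise. Fix an analytic equivalence relation $E$. We may assume that its domain is $2^{\mathbb N}$.

### A normal form

**Lemma 2.1.** *There are sets $D(u,v)\subseteq\mathbb N^n$, for $n\ge1$ and $u,v\in2^n$, with the following properties.*

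- **(D1)** *$D(u,u)=\mathbb N^n$, $D(u,v)=D(v,u)$, and $D(u,v)+D(v,w)\subseteq D(u,w)$.*
- **(D2)** *If $xEy$, there is $c\in\mathbb N^{\mathbb N}$ with $c|n\in D(x|n,y|n)$ for all $n\geq 1$.*
- **(D3)** *Suppose $c\in\mathbb N^{\mathbb N}$ and, for infinitely many $n$, the set $D(x|n,y|n)$ contains some $s\le c|n$. Then $xEy$.*

*Proof.* Let $T$ be a tree on $2\times2\times\mathbb N$ whose set of branches projects onto $E$. A *step* from $u$ to $v$ is a vector $s$ with $(u,v,s)\in T$ or $(v,u,s)\in T$. Its *cost* is $s+(1,\dots,1)$. Let $D(u,v)$ consist of the vectors that dominate the total cost of some finite chain of steps from $u$ to $v$. The empty chain is allowed and has cost zero. Properties (D1) and (D2) are immediate.

Under the hypothesis of (D3), for infinitely many $n$ there is a chain from $x|n$ to $y|n$ with at most $c_0$ steps, each bounded by $c|n$. By compactness, pass to a subsequence on which the number and orientations of the steps are constant, and all vertices and steps converge coordinatewise. The limit is a finite chain from $x$ to $y$ whose consecutive points are $E$-related. ∎

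For $\mu\in\mathbb N_{>0}^n$ and a sequence $c$ of length at least $n$, write $\mu\cdot c=\sum_{\ell<n}\mu_\ell c_\ell$. Define
$$d_\mu(u,v)=\min\{\mu\cdot s:s\in D(u,v)\}\in\mathbb N\cup\{\infty\}.$$
By (D1), this is a pseudometric on $2^n$, possibly with infinite values.

**Lemma 2.2.** *We have $xEy$ if and only if there is $c\in\mathbb N^{\mathbb N}$ such that*
$$d_\mu(x|n,y|n)\le\mu\cdot c\qquad\text{for all }n\ge1\text{ and }\mu\in\mathbb N_{>0}^n.$$

*Proof.* The forward direction follows from (D2). For the converse, we may assume that every $c_\ell\ge1$. Given $n$, put
$$Q=2^nc_0\cdots c_{n-1},\qquad \mu_\ell=Q/(2^{\ell+1}c_\ell).$$
Then $\mu\cdot c<Q$, so some $s\in D(x|n,y|n)$ has $\mu\cdot s<Q$. Hence $s_\ell\le2^{\ell+1}c_\ell$ for $\ell<n$. These bounds do not depend on $n$, so (D3) applies. ∎

### Towers

A *tower* is an inverse sequence $V_0\leftarrow V_1\leftarrow\cdots$. An *isomorphism* of towers is a levelwise isomorphism commuting with the bonding maps.

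Let $\mathbf m=(m_i)$ be a strictly increasing sequence in $\mathbb N$. An *interleaving of $V$ and $W$ along $\mathbf m$* is a tower
$$V_{m_0}\leftarrow W_{m_1}\leftarrow V_{m_2}\leftarrow W_{m_3}\leftarrow\cdots$$
in which each composite of two consecutive arrows is the bonding map of $V$ or $W$. We write $V\approx W$ if an interleaving exists along some $\mathbf m$. This is the usual ladder description of *pro-isomorphism*.

**Lemma 2.3** (cf. [GNP, Lemma 3.7]). *For surjective towers $A,B$ of countable groups, $\varprojlim A\cong\varprojlim B$ if and only if $A\approx B$.*

*Proof.* The limit of an interleaving is isomorphic to both limits. Conversely, identify both limits with one group $G$. Then $A_m=G/L_m$ and $B_m=G/L'_m$ for two decreasing neighbourhood bases of open normal subgroups. Choose $\mathbf m$ with $L_{m_0}\supseteq L'_{m_1}\supseteq L_{m_2}\supseteq\cdots$ and use the quotient maps. ∎

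A *control function* is a nondecreasing $\varphi:\mathbb N\to\mathbb N$ with $\varphi(m)>m$. Two numbers $a,a'$ are *$\varphi$-close* if $a'\le\varphi(a)$ and $a\le\varphi(a')$.

The operations and bonding maps of all our towers will be Borel functions of $x$. The limit of a surjective tower $A$ of countable groups acts by left translations on $\bigsqcup_m A_m$, which realizes it as a closed subgroup of $S_\infty$. This realization is Borel [GNP, Remark 3.2]: a finite partial map extends to an element of the limit exactly when it is induced by an element of one sufficiently high term.

## 3. Barcodes and transport networks

Fix a countable field $\mathbb F$. A *bar* is a point $(a,b)\in\mathbb N^2$ with $a<b$. A *barcode* is a finite multiset of bars. We write multisets additively, with $[z]$ denoting one copy of $z$.

Let $I(a,b)$ be the tower equal to $\mathbb F$ at the levels $a\le m<b$ and to zero elsewhere, with identity maps between its nonzero terms. For a barcode $B$, put $I(B)=\bigoplus_{(a,b)\in B}I(a,b)$.

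We use the classical interval decomposition theorem: *an eventually zero tower of finite-dimensional vector spaces is isomorphic to $I(B)$ for a unique barcode $B$.* This is the type $A$ case of Gabriel's theorem [G], together with the Krull–Schmidt theorem.

**Lemma 3.1.** *Suppose $I(B)$ and $I(B')$ are interleaved along $\mathbf m$. Put $\rho(a)=\min\{i:m_i\ge a\}$, and suppose $\rho(b)-\rho(a)\ge4$ for all $(a,b)\in B$. Then there is an injection of multisets $B\to B'$, written $(a,b)\mapsto(a',b')$, such that*
$$|\rho(a)-\rho(a')|\le2,\qquad|\rho(b)-\rho(b')|\le2.$$

*Proof.* The interleaving tower is isomorphic to $I(C)$ for some barcode $C$. Regard $(i,j)\in C$ as the integer interval $[i,j)$. To a bar $(a,b)$ of $B$ or $B'$ associate the interval $[\rho(a),\rho(b))$, which is the set of $i$ with $a\le m_i<b$.

Apply uniqueness of the decomposition to the even terms. It shows that the intervals from $B$ and those from $C$ have the same multiset of nonempty intersections with the even integers. The same holds for $C$, $B'$ and the odd integers.

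If two integer intervals have the same nonempty intersection with a parity class, their corresponding endpoints differ by at most $1$. Thus the intervals from $B$ are matched injectively with intervals of $C$ of length at least $2$. Each of these contains an odd integer, so they are in turn matched injectively with intervals from $B'$. Compose the two matchings. ∎

A *network* $\Theta$ consists of integers $n,M\ge1$, a vector $\mu\in\mathbb N_{>0}^n$, and natural numbers
$$a_0<a_1<a_2<b_0<b_1<\dots<b_{2n-1}.$$
Its *source* is $z^-=(a_0,b_0)$ and its *sink* is $z^+=(a_2,b_0)$. For $\ell<n$, let $\Gamma_\ell$ be the lattice path made of the five straight segments
$$z^-\to(a_0,b_{2\ell})\to(a_1,b_{2\ell})\to(a_1,b_{2\ell+1})\to(a_2,b_{2\ell+1})\to z^+.$$
The first segment is degenerate when $\ell=0$. The path repeats no point, and all its points are bars. Its *channel* is the interior of the middle segment,
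$$\{(a_1,b):b_{2\ell}<b<b_{2\ell+1}\}.$$

Let $P_\ell$ be the barcode containing each point of this channel $\mu_\ell$ times and each other point of $\Gamma_\ell$ exactly $M$ times. For $0\le h\le M$, define
$$B_\Theta(h)=h[z^-]+(M-h)[z^+]+\sum_{\ell<n}P_\ell.$$
Changing $h$ moves mass between the source and the sink. The next two lemmas estimate how much mass can be moved.

**Lemma 3.2.** *Let $c\in\mathbb N^{\mathbb N}$ and $\varphi(m)=m+1+\max_{\ell\le m}c_\ell$. For every network $\Theta$, if $|h-h'|\le\mu\cdot c$, there is a bijection $B_\Theta(h)\to B_\Theta(h')$ under which corresponding coordinates are $\varphi$-close.*

*Proof.* Assume $h\ge h'$, and write $h-h'=\sum_{\ell<n}d_\ell$ with integers $0\le d_\ell\le\mu_\ell c_\ell$. Automatically $d_\ell\le M$. Leave the common part $h'[z^-]+(M-h)[z^+]$ fixed. It remains, for each $\ell$, to match
$$d_\ell[z^-]+P_\ell\qquad\text{with}\qquad P_\ell+d_\ell[z^+].$$

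Put $d=d_\ell$; we may assume $d>0$. List $P_\ell$, with multiplicities, in order along $\Gamma_\ell$ as $z_1,\dots,z_L$. Set $z_i=z^-$ for $i\le0$ and $z_i=z^+$ for $i>L$. Match $z_i$ with $z_{i+d}$ for $1-d\le i\le L$.

The points of $\Gamma_\ell$ strictly between $z_i$ and $z_{i+d}$ have total multiplicity less than $d$ in $P_\ell$. Since $d\le M$, they all lie in the channel. Since $d\le\mu_\ell c_\ell$, there are fewer than $c_\ell$ of them.

If there are no such points, then $z_i$ and $z_{i+d}$ are equal or adjacent. Otherwise both lie on the middle segment, and their second coordinates differ by at most $c_\ell$ and are at least $b_{2\ell}\ge\ell$. In either case corresponding coordinates are $\varphi$-close. ∎

**Lemma 3.3.** *Let $\mathbf m$ be strictly increasing, and let $\Theta$ be a network with $a_j=m_{4j}$ and $b_j=m_{12+4j}$. If $I(B_\Theta(h))$ and $I(B_\Theta(h'))$ are interleaved along $\mathbf m$, then*
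$$h-h'\le\sum_{\ell<n}\mu_\ell\,m_{16+8\ell}.$$

*Proof.* Every bar $(a,b)$ involved has $\rho(a)\le8$ and $\rho(b)\ge12$. So Lemma 3.1 gives an injection $B_\Theta(h)\to B_\Theta(h')$.

Let $L^-$ be the union of the first two segments of all the paths, and $L^+$ the union of their last two segments. The sets $L^-$ and $L^+$ contain all the bars outside the channels, and they miss the channels.

A point of $L^-$ has the form $(a_0,b)$, or $(a,b_{2\ell})$ with $a\le a_1$. A point of $L^+$ has the form $(a_2,b)$, or $(a,b_{2\ell'+1})$ with $a\ge a_1$. Hence, after applying $\rho$, any point of $L^-$ and any point of $L^+$ differ by at least $4$ in some coordinate. The injection therefore sends the bars in $L^-$ into $L^-$ or into the channels.

Let $w$ be the number of bars of $\sum_\ell P_\ell$ in $L^-$, counted with multiplicity. Counting gives
$$h+w\le h'+w+\sum_{\ell<n}\mu_\ell(b_{2\ell+1}-b_{2\ell}-1).$$
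Since $b_{2\ell+1}=m_{16+8\ell}$, the result follows. ∎

## 4. Proof of Theorem D

### Ulm factors

For a tower $V$ of vector spaces, define subtowers by
$$V^{(0)}=V,\qquad V^{(q+1)}_m=\bigcap_{j\ge m}\operatorname{im}\bigl(V_j^{(q)}\to V_m^{(q)}\bigr)\qquad(q\in\mathbb N).$$
Put $U_q(V)=V^{(q)}/V^{(q+1)}$. These operations commute with direct sums and with passage to a subsequence of levels. Consequently:

**(4.1)** *If $Z$ interleaves $V$ and $W$ along $\mathbf m$, then $U_q(Z)$ interleaves $U_q(V)$ and $U_q(W)$ along the same $\mathbf m$.*

Fix an integer $r\ge1$. A *node* is either the empty sequence or a finite sequence of ordinals $\xi_1>\dots>\xi_j$ with
$$\omega(r-1)\le\xi_1<\omega r.$$
The *rank* of a nonempty node is its last entry. The empty node has rank $\omega r$.

Define a tower $T^r$ as follows. Put $T^r_0=0$, and let $T^r_{j+1}$ have as a basis the nodes of length $j$. The map $T^r_1\to T^r_0$ is zero, and the other bonding maps delete the last entry of a node.

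For $a<b\le N$, let
$$\sigma_{a,b,N}(m)=\mathbf 1_{m\ge a}+\mathbf 1_{m\ge b}+\max(0,m-N).$$
This function is nondecreasing and unbounded. Define
$$J^{r,N}(a,b)_m=T^r_{\sigma_{a,b,N}(m)},$$
with the bonding maps inherited from $T^r$, using the identity where an index repeats.

**Lemma 4.1.** *Let $J=J^{r,N}(a,b)$. Then:*

1. *$U_r(J)$ is isomorphic to $I(a,b)$;*
2. *$U_q(J)=0$ for $q>r$;*
3. *$U_q(J)_m=0$ whenever $q\le r-2$ and $m\le N$.*

*Proof.* We show by induction on $q$ that $J_m^{(q)}$ is spanned by the basis nodes of $J_m$ of rank at least $\omega q$. This is clear for $q=0$.

Assume it for $q$. Each image in the definition of $J_m^{(q+1)}$ is spanned by a set of basis nodes. Their intersection is therefore spanned by the basis nodes that have arbitrarily long extensions of rank at least $\omega q$. A nonempty node has this property exactly when its rank is at least $\omega(q+1)$. The empty node has it exactly when $q<r$. This completes the induction.

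Only the empty node has rank at least $\omega r$, and it occurs exactly at the levels $a\le m<b$. No node has rank at least $\omega(r+1)$. This proves 1 and 2. At levels $m\le N$, all basis nodes have length at most $1$, and hence rank at least $\omega(r-1)$. This proves 3. ∎

### The reduction

Enumerate as $(\Theta_k,u_k)_{k\in\mathbb N}$ all pairs consisting of a network and a word in $2^n$, where $n$ is the number of paths of the network. Choose $N_0<N_1<\cdots$ with $N_k$ larger than all coordinates in $\Theta_k$. If $\Theta_k$ has parameters $n,M,\mu$, put
$$h_k(x)=\min\{M,d_\mu(x|n,u_k)\},\qquad B_k(x)=B_{\Theta_k}(h_k(x)).$$
Define
$$V^x=\bigoplus_{k\in\mathbb N}\ \bigoplus_{(a,b)\in B_k(x)}J^{2k+1,N_k}(a,b).$$
This is a tower of countable vector spaces. Each $B_k(x)$ depends on a finite initial segment of $x$, so $x\mapsto V^x$ is Borel.

By Lemma 4.1, the summands with index $k'<k$ contribute nothing to $U_{2k+1}(V^x)$. Those with index $k'>k$ contribute nothing at levels $m\le N_k$. Hence:

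**(4.2)** *On the levels $m\le N_k$, the tower $U_{2k+1}(V^x)$ is isomorphic to $I(B_k(x))$.*

**Suppose $xEy$.** Take $c$ from Lemma 2.2 and the corresponding $\varphi$ from Lemma 3.2. For each $k$, with $n,\mu$ the parameters of $\Theta_k$, the triangle inequality gives
$$|h_k(x)-h_k(y)|\le d_\mu(x|n,y|n)\le\mu\cdot c.$$
So $B_k(x)$ and $B_k(y)$ can be matched with $\varphi$-close coordinates. Here $\varphi$ does not depend on $k$.

Let $(a,b)$ be matched with $(a',b')$, and write $\sigma=\sigma_{a,b,N_k}$ and $\sigma'=\sigma_{a',b',N_k}$. Comparing the three summands in their definitions gives
$$\sigma(m)\le\sigma'(\varphi(m)),\qquad\sigma'(m)\le\sigma(\varphi(m)).$$
Set $m_0=0$ and $m_{i+1}=\varphi(m_i)$. Then
$$\sigma(m_0)\le\sigma'(m_1)\le\sigma(m_2)\le\cdots.$$
The terms of $T^{2k+1}$ with these indices interleave the two matched summands along $\mathbf m$. Taking the direct sum over all matched pairs gives $V^x\approx V^y$.

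**Suppose $V^x\approx V^y$.** Let $Z$ be an interleaving along $\mathbf m$, and put $c_\ell=m_{16+8\ell}$. We verify the condition of Lemma 2.2.

Fix $n\ge1$ and $\mu\in\mathbb N_{>0}^n$. Let $\Theta$ be the network with these parameters and
$$M=\mu\cdot c+1,\qquad a_j=m_{4j},\qquad b_j=m_{12+4j}.$$
Choose $k$ with $(\Theta_k,u_k)=(\Theta,y|n)$. Then $h_k(y)=0$.

Put $L=8n+8$, so that $m_L=b_{2n-1}\le N_k$. Both $I(B_k(x))$ and $I(B_k(y))$ vanish from level $m_L$ on. Keep the terms of $U_{2k+1}(Z)$ with index less than $L$, and replace the others by zero. By (4.1) and (4.2), the result interleaves $I(B_k(x))$ and $I(B_k(y))$ along $\mathbf m$.

Lemma 3.3 gives $h_k(x)\le\mu\cdot c<M$. By the definition of $h_k$, it follows that $d_\mu(x|n,y|n)\le\mu\cdot c$. Since $n$ and $\mu$ were arbitrary, $xEy$. This proves Theorem D. ∎

## 5. Proof of Theorem A

In this section, a *module* is a countable $\mathbb Z/p^2$-module. By Prüfer's theorem that bounded abelian groups are direct sums of cyclic groups, every module has the form $A=S\oplus F$ with $pS=0$ and $F$ free.

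Consider the additive functor
$$H(A)=A[p]/pA,\qquad\text{where }A[p]=\{a\in A:pa=0\}.$$
It takes values in $\mathbb F_p$-vector spaces and vanishes on free modules. In the decomposition above, it identifies $H(A)$ with $S$.

Call a homomorphism $A\to B$ *ample* if it is surjective and its kernel contains a free direct summand of $A$ of infinite rank. Composites of ample maps are ample. Call a tower $A$ *ample* if $A_0\to0$ and all maps $A_{m+1}\to A_m$ are ample. Every subsequence of an ample tower is ample.

**Lemma 5.1.** *Let $\pi:A\to B$ and $\pi':A'\to B$ be ample. Let $\theta:H(A)\to H(A')$ be an isomorphism with $H(\pi')\theta=H(\pi)$. Then there is an isomorphism $f:A\to A'$ with $\pi'f=\pi$ and $H(f)=\theta$.*

*Proof.* Write $A=S\oplus F$ and $A'=S'\oplus F'$ as above. For each $s$ in a basis of $S$, choose $j(s)\in A'[p]$ representing $\theta(s+pA)$. Then
$$\pi'j(s)-\pi s\in pB=\pi'(pA').$$
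After changing $j(s)$ by an element of $pA'\subseteq A'[p]$, we may assume that $\pi'j(s)=\pi s$. Extend $j$ linearly to $S$.

Since $\theta$ is an isomorphism, the composite of $j$ with the projection $A'\to S'$ is an isomorphism. Thus $j$ is injective and $A'=j(S)\oplus F'$. Identifying $S$ with $j(S)$, we have
$$A=S\oplus F,\qquad A'=S\oplus F',\qquad\pi|S=\pi'|S,\qquad\theta=\mathrm{id}_S.$$

Let $C=S\oplus F\oplus F'$, and let $\gamma:C\to B$ extend both $\pi$ and $\pi'$. We construct an isomorphism $g:A\to C$ with $\gamma g=\pi$ that induces the same map on $H$ as the inclusion $A\subseteq C$.

Since $F'$ is free and $\pi$ is onto, there is $\lambda:F'\to A$ with $\pi\lambda=\pi'|F'$. Then $F''=\{z-\lambda z:z\in F'\}$ is free, lies in $\ker\gamma$, and satisfies $C=A\oplus F''$. By ampleness, $A=A^0\oplus F^0$ with $F^0\subseteq\ker\pi$ free of countably infinite rank. Let $g$ be the identity on $A^0$ and any isomorphism $F^0\to F^0\oplus F''$ on $F^0$. It has the required properties, because $H(F^0)=0$.

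Symmetrically, we obtain $g':A'\to C$. Take $f=(g')^{-1}g$. ∎

**Corollary 5.2.** *If $A,A'$ are ample towers and the towers $H(A),H(A')$ are isomorphic, then $A$ and $A'$ are isomorphic.*

*Proof.* Lift the given isomorphism one level at a time. At level $0$, apply Lemma 5.1 with $B=0$. Given the lift $f_m$, apply it to the maps $A_{m+1}\to A_m\xrightarrow{f_m}A'_m$ and $A'_{m+1}\to A'_m$. ∎

Let $V$ be a tower of countable $\mathbb F_p$-vector spaces, and put $V_{-1}=0$. Let $F_j$ be the free module on the set $V_{j-1}\times\mathbb N$. Define
$$A(V)_m=V_m\oplus F_0\oplus\dots\oplus F_m.$$
The map $A(V)_{m+1}\to A(V)_m$ is the bonding map of $V$ on $V_{m+1}$ and the identity on $F_0,\dots,F_m$. It sends the generator $(v,i)$ of $F_{m+1}$ to $v\in V_m$.

This map is onto, and the generators $(0,i)$ of $F_{m+1}$ span a free summand in its kernel. As $F_0$ also has infinite rank, $A(V)$ is ample. Moreover, $H(A(V))=V$ as towers. Put $G(V)=\varprojlim A(V)$, an abelian procountable group annihilated by $p^2$.

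**Proposition 5.3.** *$V\approx W$ if and only if $G(V)\cong G(W)$.*

*Proof.* If the groups are isomorphic, Lemma 2.3 gives an interleaving of $A(V)$ and $A(W)$. Applying $H$ gives an interleaving of $V$ and $W$.

Conversely, let $Z$ interleave $V$ and $W$ along $\mathbf m$. The ample towers $(A(V)_{m_{2i}})_i$ and $(A(Z)_{2i})_i$ have the same image under $H$. By Corollary 5.2 they are isomorphic, so $G(V)\cong G(Z)$. The odd terms give $G(W)\cong G(Z)$. ∎

By Theorem D, the Borel map $x\mapsto G(V^x)$ reduces $E$ to $\cong$.

Finally, infinitely many networks have $a_0=0$, and $J^{r,N}(0,b)$ is nonzero at every level. So every $V_m^x$ has countably infinite dimension, and every $A(V^x)_m$ is isomorphic to $\bigoplus_{\mathbb N}(\mathbb Z/p\oplus\mathbb Z/p^2)$. This proves Theorem A. ∎

## 6. Proof of Theorem C

The following index sets are used in this section and the next. Let
$$\Lambda=\bigcup_{n\ge1}(2^n\times\mathbb N^n),\qquad \Lambda_x=\bigcup_{n\ge1}\{(u,s):u\in2^n,\ s\in D(x|n,u)\}.$$
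Note that $(x|n,0)\in\Lambda_x$ for every $n\ge1$. Extend each $s\in\mathbb N^n$ by zeros, and put
$$\hat s_\ell=\sum_{i\le\ell}(s_i+1)\qquad(\ell\in\mathbb N).$$
This sequence is strictly increasing, and $\hat s_\ell\ge\hat0_\ell=\ell+1$.

**Lemma 6.1.**

1. *If $xEy$, there are a control function $\varphi$ and a bijection $\Lambda_x\to\Lambda_y$ of the form $(u,s)\mapsto(u,t)$ such that $\hat s_\ell$ and $\hat t_\ell$ are always $\varphi$-close.*
2. *Suppose $c\in\mathbb N^{\mathbb N}$ and, for infinitely many $n$, there is $(x|n,t)\in\Lambda_y$ with $\hat t_\ell\le c_\ell$ for all $\ell<n$. Then $xEy$.*

*Proof.* For 1, take $c$ from (D2). For $u\in2^n$, the map $s\mapsto s+c|n$ injects $D(x|n,u)$ into $D(y|n,u)$, and also the latter into the former. The Schröder–Bernstein construction gives a bijection $s\mapsto t$ with $t=s\pm c|n$ at each point. Then
$$|\hat s_\ell-\hat t_\ell|\le c_0+\dots+c_\ell.$$
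Both numbers exceed $\ell$, so $\varphi(m)=m+1+c_0+\dots+c_m$ works.

Part 2 follows from (D3), since $t_\ell\le\hat t_\ell$. ∎

Fix distinct primes $q_u$, one for each nonempty binary word $u$. Let $e_s(m)=|\{\ell:\hat s_\ell\le m\}|$. Using the natural quotient maps, define
$$A^x_m=\bigoplus_{(u,s)\in\Lambda_x}\mathbb Z/q_u^{e_s(m)},\qquad G^x=\varprojlim_m A^x_m.$$
This construction is Borel in $x$. Since $e_s(m)\to\infty$, the group $G^x$ embeds algebraically in the product $\prod_{(u,s)\in\Lambda_x}\mathbb Z_{q_u}$ of groups of $q_u$-adic integers. It is therefore torsion-free.

Suppose $xEy$. The bijection of Lemma 6.1 satisfies $e_s(m)\le e_t(\varphi(m))$ and $e_t(m)\le e_s(\varphi(m))$. So the natural quotient maps interleave $A^x$ and $A^y$ along $m_0=0$, $m_{i+1}=\varphi(m_i)$. Hence $G^x\cong G^y$.

Conversely, let $g:G^y\to G^x$ be a topological isomorphism. Write $L^x_m=\ker(G^x\to A^x_m)$, and similarly for $y$. For each $\ell$, choose $c_\ell$ with $g(L^y_{c_\ell})\subseteq L^x_{\ell+1}$.

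Fix $n\ge1$, and put $u=x|n$ and $q=q_u$. Let $\chi:G^y\to\mathbb Z_q$ be $g$ followed by projection to the coordinate $(u,0)$. This homomorphism is continuous and takes the value $1$. Since $e_0(m)=m$,
$$\chi(L^y_{c_\ell})\subseteq q^{\ell+1}\mathbb Z_q.$$

The coordinate unit vectors $\varepsilon_{v,t}$, for $(v,t)\in\Lambda_y$, generate a dense subgroup of $G^y$. So some $\chi(\varepsilon_{v,t})$ is a $q$-adic unit. Since $q_v^{e_t(c_\ell)}\varepsilon_{v,t}\in L^y_{c_\ell}$, we obtain
$$q^{\ell+1}\mid q_v^{e_t(c_\ell)}\qquad\text{for all }\ell.$$
Thus $v=u$ and $e_t(c_\ell)\ge\ell+1$, that is, $\hat t_\ell\le c_\ell$. Lemma 6.1(2) gives $xEy$. This proves Theorem C. ∎

## 7. Nonabelian varieties

Call a group $K$ *centrally indecomposable* if it is nonabelian and, whenever $K=AB$ for subgroups with $[A,B]=1$, one of $A,B$ is central. Exactly one of them is then central.

**Lemma 7.1.** *Every nonabelian variety contains a countable centrally indecomposable group.*

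*Proof.* Take a nonabelian group $\langle a,b\rangle$ in the variety. Factor out a normal subgroup that is maximal among those not containing $[a,b]$. In the quotient $K$, every nontrivial normal subgroup contains $z=[a,b]\ne1$.

Suppose $K=AB$ with $[A,B]=1$ and neither factor central. Both factors are normal and nontrivial, so $z\in A\cap B\subseteq Z(K)$. Every nontrivial subgroup of $\langle z\rangle$ is then normal and contains $z$. Hence $z$ has prime order $p$.

Now $[a^p,b]=[a,b^p]=z^p=1$, so $a^p$ and $b^p$ are central. Thus $K/Z(K)$ is abelian of order dividing $p^2$. The group $A$ is nonabelian, since otherwise it would be central. Its image in $K/Z(K)$ is therefore noncyclic, and so is the whole quotient. Then $K=AZ(K)$, which makes $B$ central, a contradiction. ∎

Fix such a group $K$, with the discrete topology. By a *Stone space* we mean a nonempty compact metrizable zero-dimensional space. For a Stone space $X$, the group $C(X,K)$ of continuous maps $X\to K$ is countable and lies in the variety generated by $K$. Restriction to a nonempty closed subset is surjective, because finite clopen partitions of the subset extend to $X$.

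**Lemma 7.2.** *To each surjective homomorphism $\theta:C(X,K)\to C(Y,K)$, where $X,Y$ are Stone spaces, one can assign a continuous map $\theta^*:Y\to X$ so that $(\eta\theta)^*=\theta^*\eta^*$. If $\theta$ is restriction to a closed subset, then $\theta^*$ is the inclusion.*

*Proof.* For clopen $U\subseteq X$, let $K_U$ be the group of functions that are trivial outside $U$. Fix $y\in Y$, and consider the surjection $e=\operatorname{ev}_y\circ\theta$ onto $K$.

The clopen sets $U$ with $e(K_U)\subseteq Z(K)$ form an ideal, since $K_{U\cup U'}=K_UK_{U'}$. The subgroups $e(K_U)$ and $e(K_{X\setminus U})$ commute and have product $K$. So the ideal contains exactly one of $U$ and $X\setminus U$. There is therefore a unique point $\theta^*(y)$ such that
$$\theta^*(y)\in U\iff\theta(g)(y)\notin Z(K)\text{ for some }g\in K_U.$$
The right side is an open condition on $y$, so $\theta^*$ is continuous. The assertion about restrictions is immediate.

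Let $\eta:C(Y,K)\to C(Y',K)$ be onto, and let $y'\in Y'$. Suppose the clopen set $U$ omits $\theta^*\eta^*(y')$, and put $W=(\theta^*)^{-1}(U)$. For $g\in K_U$, the function $\theta(g)$ takes central values outside $W$. It is therefore the product of an element of $K_W$ and a central element of $C(Y,K)$.

The surjection $\operatorname{ev}_{y'}\circ\eta$ sends both factors into $Z(K)$, the first because $\eta^*(y')\notin W$. So $U$ omits $(\eta\theta)^*(y')$. Since clopen sets separate points, $(\eta\theta)^*(y')=\theta^*\eta^*(y')$. ∎

**Proposition 7.3.** *The relation $\cong$ is universal on the procountable groups in the variety generated by $K$.*

*Proof.* Fix an injection $u\mapsto r(u)$ from nonempty binary words to integers, with $r(u)\ge|u|$.

For $(u,s)\in\Lambda$, form a compact space $Y_{u,s}$ by identifying the top point of the ordinal interval $[1,\omega^{r(u)}]$ with one point of a Cantor set. Call the identified point the *hub*, and call the other ordinal points *scattered*. The scattered points have Cantor–Bendixson ranks $0,\dots,r(u)-1$. Each of these ranks occurs in every neighbourhood of the hub.

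Let $X$ be the one-point compactification of $\bigsqcup_{(u,s)\in\Lambda}Y_{u,s}$, with added point $\infty$. It is a Stone space. Give a scattered point of $Y_{u,s}$ of rank $r(u)-1-\ell$ the *level* $\hat s_\ell$. Give all other points level $0$. The points of level greater than $m$ form an open set, because in each $Y_{u,s}$ they are the scattered points of rank below some bound.

Put
$$X^x=\{\infty\}\cup\bigcup_{(u,s)\in\Lambda_x}Y_{u,s},$$
and let $X_m^x$ be the closed set of points of $X^x$ of level at most $m$. With restriction as bonding map, define
$$K^x=\varprojlim_m C(X_m^x,K).$$
This is a procountable group in the required variety. Its $m$th term is the quotient of the fixed countable group $C(X,K)$ by the functions trivial on $X_m^x$. For each function, being trivial on $X_m^x$ is a Borel condition on $x$. So the construction is Borel.

*Suppose $xEy$.* Take the bijection $(u,s)\mapsto(u,t)$ and the function $\varphi$ from Lemma 6.1. Identify each $Y_{u,s}$ with $Y_{u,t}$, and fix $\infty$. This defines a homeomorphism $f:X^x\to X^y$ with
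$$f(X_m^x)\subseteq X^y_{\varphi(m)},\qquad f^{-1}(X_m^y)\subseteq X^x_{\varphi(m)}.$$
Composition with $f$ and $f^{-1}$ interleaves the two towers along $m_0=0$, $m_{i+1}=\varphi(m_i)$. Hence $K^x\cong K^y$.

*Suppose $K^x\cong K^y$.* Lemma 2.3 gives an interleaving along some $\mathbf m$. All its maps are onto, since the composites of two consecutive maps are onto. Lemma 7.2 gives continuous maps
$$X^x_{m_0}\xrightarrow{f_0}X^y_{m_1}\xrightarrow{f_1}X^x_{m_2}\xrightarrow{f_2}\cdots$$
in which every $f_{i+1}f_i$ is an inclusion. Computing $f_{i+2}f_{i+1}f_i$ in two ways shows that $f_{i+2}$ extends $f_i$. Thus the even maps combine to a bijection $f:X^x\to X^y$, and the odd maps combine to its inverse.

Each $Y_{u,s}$ is open and has bounded levels. Hence $f$ and $f^{-1}$ are continuous away from $\infty$, and $f$ restricts to a homeomorphism between the open sets
$$O=X^x\setminus\{\infty,f^{-1}(\infty)\}\qquad\text{and}\qquad X^y\setminus\{\infty,f(\infty)\}.$$
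Away from $\infty$, the scattered points are those with a countable neighbourhood, and the hubs are the non-scattered limits of scattered points. So $f|O$ preserves scattered points, their ranks, and hubs.

For all but at most one $n\ge1$, we have $Y_{x|n,0}\subseteq O$. Fix such an $n$ and put $u=x|n$. The hub of $Y_{u,0}$ is sent to the hub of some $Y_{v,t}$ with $(v,t)\in\Lambda_y$. Comparing the ranks that accumulate at the two hubs gives $r(v)=r(u)$, so $v=u$.

Let $\ell<n$. By continuity at the hub, there is a scattered point $w\in Y_{u,0}$ of rank $r(u)-1-\ell$ with $f(w)\in Y_{u,t}$. The point $w$ has level $\ell+1\le m_{2\ell+2}$, so $f(w)\in X^y_{m_{2\ell+3}}$. Since $f(w)$ has level $\hat t_\ell$,
$$\hat t_\ell\le m_{2\ell+3}.$$
This bound does not depend on $n$, so Lemma 6.1(2) gives $xEy$. ∎

## 8. Proof of Theorem B

If $\mathfrak V$ is nonabelian, apply Lemma 7.1 and Proposition 7.3.

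Otherwise, $\mathfrak V$ consists of all abelian groups annihilated by some integer $e\ge0$. If $e=0$ or $e$ is not squarefree, then $p^2\mid e$ for some prime $p$, and Theorem A applies.

Finally, let $e\ge1$ be squarefree, and let $G\in\mathfrak V$ be a non-archimedean Polish group. Then $G=\prod_{p\mid e}G[p]$ topologically, since the projections are multiplications by integers. Each $G[p]$ is the limit of a surjective tower of countable $\mathbb F_p$-vector spaces. The bonding maps split, so $G[p]\cong\prod_m W_m$ for countable discrete vector spaces $W_m$.

Write $W=\bigoplus_{\mathbb N}\mathbb F_p$, with the discrete topology. If infinitely many $W_m$ are infinite, group the factors into finite blocks that each contain an infinite factor. This gives $G[p]\cong W^{\mathbb N}$. Otherwise $G[p]$ is finite or is isomorphic to one of
$$W,\qquad\mathbb F_p^{\mathbb N},\qquad W\times\mathbb F_p^{\mathbb N}.$$
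There are therefore only countably many possibilities for $G$. ∎
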